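\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\renewenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newcommand{\full}{\mathsf{full}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\lar}{\mathsf{large}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\High}{\mathit{High}}

\title{Inclusion-Minimal Cograph Completion in Linear Time, and the Price of the Incremental Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that an inclusion-minimal cograph completion of a graph with $n$ vertices and $m$ edges can be computed in $O(n+m)$ time. This is optimal and improves the $O(n+m\log^2 n)$ bound of Crespelle, Lokshtanov, Phan and Thierry. The same authors asked whether a bound $O(n+m\,\mathrm{polylog}\,n)$ is possible when the vertices are inserted one by one, each with a minimum number of new edges. We give such an algorithm. It works online, for any order of the vertices, in $O((n+m)\log n/\log\log n)$ time. We also prove that the factor $\log n/\log\log n$ is optimal for deterministic online algorithms with this property.
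\end{abstract}

\section{Introduction}

A \emph{cograph} is a graph without an induced path on four vertices. A \emph{completion} of a graph $G$ is a cograph obtained from $G$ by adding edges. Minimising the number of added edges is NP-hard~\cite{EC88}. A standard relaxation asks for a completion that is \emph{minimal}, meaning that no other completion is contained in it.

Minimal completions are usually built one vertex at a time. Among the possible ways of inserting a vertex, it is natural to prefer one that adds the fewest edges. An algorithm that always does so is said to achieve the \emph{incremental minimum}. We study how fast a minimal completion can be found, with and without this requirement.

\subsubsection{Related work.}
Lokshtanov, Mancini and Papadopoulos~\cite{LMP10} characterised minimal completions and computed one in $O(n+m')$ time, where $m'$ counts the edges of the output. Crespelle, Lokshtanov, Phan and Thierry~\cite{CLPT} achieved the incremental minimum within the same bound. They showed that $m'=\Omega(n^2)$ is unavoidable for sparse expanders, although the output always has a representation of size $O(n)$. This led them to a second algorithm, which runs in $O(n+m\log^2n)$ time but loses the incremental minimum. They left open whether this bound can be lowered, and whether the incremental minimum can be achieved in $O(n+m\,\mathrm{polylog}\,n)$ time. Crespelle~\cite{Cre21} later obtained linear time for minimal cograph \emph{editing}. That algorithm may delete edges, so it does not produce a completion. We know of no improvement for completion since~\cite{CLPT}.

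\subsubsection{Our results.}
We answer both questions. Our first algorithm (Section~\ref{sec:linear}) finds a minimal completion in $O(n+m)$ time, using only lists and arrays. It sets aside a few vertices that can be reinserted cheaply, and splits the rest along cuts across which all edges may be added without losing minimality. A constant fraction of the edges then disappears from the recursion.

Our second algorithm (Section~\ref{sec:greedy}) achieves the incremental minimum in $O((n+m)\log n/\log\log n)$ time. It therefore has the guarantee of the first algorithm of~\cite{CLPT} and is faster than their second. Like both of them, it is online. We show that the two results cannot be merged in this setting: a deterministic online algorithm with incremental minimum needs $\Omega(n\log n/\log\log n)$ time, already when $m\le 4n$.

\section{Preliminaries}

Graphs are finite and simple, and $e(X)$ is the number of edges of $G[X]$. Algorithms are deterministic and run on a RAM with words of $\Theta(\log n)$ bits.

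\subsubsection{Cographs.}
We use the following facts from~\cite{CLS81}. Cographs are closed under induced subgraphs, disjoint union and join. A connected cograph with at least two vertices has a disconnected complement. A cograph is represented by its \emph{cotree}, whose leaves are its vertices. Internal nodes have at least two children and are labelled \emph{series} or \emph{parallel}, and the labels alternate along every branch. Two vertices are adjacent iff their lowest common ancestor is series. We write $V(u)$ for the set of leaves below a node $u$, and $|u|$ for its size. Completions are always returned as cotrees.

\subsubsection{The incremental approach.}
Let $H$ be a cograph with cotree $T$, and let $x$ be a new vertex with neighbourhood $N(x)\subseteq V(H)$. A completion of $H+x$ is \emph{constrained} if all added edges contain $x$. It is \emph{optimal} if it has the fewest edges among the constrained ones.

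\begin{lemma}[\cite{OMKF81}, see also \cite{CLPT}]\label{lem:inc}
If $H$ is a minimal completion of $G-x$, then every minimal constrained completion of $H+x$ is a minimal completion of $G$.
\end{lemma}

Given an order $x_1,\dots,x_n$ of the vertices, an algorithm achieves the incremental minimum if it computes cographs $H_1,\dots,H_n$ such that each $H_i$ is an optimal completion of $H_{i-1}+x_i$. By Lemma~\ref{lem:inc}, $H_n$ is a minimal completion of $G$. The algorithm is \emph{online} if it is told $n$, receives each $x_i$ with its earlier neighbours, and holds the cotree of $H_i$, with parent pointers, before receiving $x_{i+1}$.

The next notions come from~\cite{CLPT}. A node $u$ of $T$ is \emph{hollow} if $V(u)\cap N(x)=\varnothing$. It is \emph{eligible} if, at each parallel strict ancestor of $u$, the children that do not lead to $u$ are hollow. The completion \emph{anchored} at an eligible node $u$ makes $x$ adjacent to $N(x)$, to all vertices below the non-hollow children of $u$, and to all vertices outside $V(u)$ whose lowest common ancestor with $u$ is series.

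\begin{lemma}[\cite{CPS85} and {\cite[Section 3]{CLPT}}]\label{lem:anchor}
Every anchored completion is a cograph. Every minimal constrained completion is anchored at some eligible node. This node can be chosen to have both a hollow and a non-hollow child, unless $x$ is isolated or universal in the completion.
\end{lemma}

\section{Building minimal completions}\label{sec:build}

We need two ways of enlarging a minimal completion. The first adds one vertex, and restates the cost computation of~\cite{CLPT}. Put $\hol(u)=|u|$ if $u$ is hollow and $\hol(u)=-\infty$ otherwise. Let $\opt(u)$ be the largest number of non-neighbours of $x$ in a constrained completion of $H[V(u)]+x$.

\begin{lemma}\label{lem:dp}
For a leaf $u$ we have $\opt(u)=\max(0,\hol(u))$. For an internal node,
\begin{equation}\label{eq:dp}
\opt(u)=\max\Bigl\{\sum_v\max(0,\hol(v)),\ \max_v\Bigl(\opt(v)+\sum_{v'\ne v}\side(v')\Bigr)\Bigr\},
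\end{equation}
where $v,v'$ range over the children of $u$, and $\side$ means $0$ if $u$ is series and $\hol$ if $u$ is parallel. The cotree of an optimal completion of $H+x$ can be computed in $O(|V(H)|)$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:anchor} to $H[V(u)]$. The first term is the count for the anchor $u$. The second is the best count over the eligible anchors in the subtree of a child $v$. Evaluating~\eqref{eq:dp} bottom-up and tracing back gives an optimal anchor $u$ in linear time. It remains to update $T$.

To \emph{attach} $x$ to a node $v$ with a given label, we make $x$ a child of $v$ if $v$ has this label, and a sibling of $v$ if the parent of $v$ has it. Otherwise we put a new node with this label above $v$, with children $v$ and $x$.

If $u$ is a leaf, or if its children are all hollow or all non-hollow, we attach $x$ to $u$. The label is parallel if $u$ is hollow and series otherwise. In the remaining case, let $\Low$ be the set of hollow children if $u$ is series, and of non-hollow children if $u$ is parallel. Let $\High$ be the set of the other children. If $\Low$ has several members, we \emph{split} $u$: we group them under a new child $v$ of $u$, labelled as $u$. Otherwise $v$ is the only member of $\Low$. We then attach $x$ to $v$ with the label opposite to that of $u$. In all cases we obtain the cotree of the completion anchored at $u$.
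\end{proof}

The second way combines completions of disjoint sets. It also follows from the characterisation in~\cite{LMP10}.

\begin{lemma}\label{lem:join}
\begin{enumerate}
\item The minimal completions of $G$ are exactly the disjoint unions of minimal completions of its components.
\item Let $G$ be connected, and let $(A_1,A_2)$ be a partition of its vertices such that $G[A_1]$ and $G[A_2]$ are both disconnected. If $H_i$ is a minimal completion of $G[A_i]$ for $i=1,2$, then the join of $H_1$ and $H_2$ is a minimal completion of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting from a completion all edges between different components of $G$ leaves a completion. The components can then be treated independently, which proves the first statement.

Now let $H'$ be a completion of $G$ contained in the join. By minimality, $H'[A_i]=H_i$. By the first statement $H_i$ is disconnected, so its complement is connected. Since $H'$ is a connected cograph, its complement is disconnected. The components of this complement must be $A_1$ and $A_2$, so $H'$ is the whole join.
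\end{proof}

\section{An $O(n+m)$ algorithm}\label{sec:linear}

By Lemma~\ref{lem:dp}, a vertex can be inserted into a completion of $k$ vertices in $O(k)$ time. We can therefore afford to set aside vertices whose degree is comparable to the size of their component, and also $O(m/n)$ arbitrary vertices. We show that this is enough to apply Lemma~\ref{lem:join} to large cuts.

\subsection{A large cut with disconnected sides}

\begin{lemma}\label{lem:cut}
Let $G$ be a connected graph with $n\ge2$ vertices, $m$ edges and maximum degree $\Delta\le n/4$. In $O(m)$ time one can partition its vertices into $Z,A_1,A_2$ so that:
\begin{enumerate}
\item $|Z|\le 2m/n$;
\item $G[A_1\cup A_2]$ is connected, while $G[A_1]$ and $G[A_2]$ are disconnected;
\item $e(A_1)+e(A_2)\le 3m/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a vertex of minimum degree $\delta\le2m/n$. The graph $G-N(a)$ is disconnected, since $a$ is isolated in it and $n>\delta+1$. Put the neighbours of $a$ back one at a time, and stop as soon as the graph is connected. Updating the component labels costs $O(n)$ per neighbour, hence $O(\delta n)=O(m)$ in all. Let $z$ be the last neighbour put back, and let $Z$ be the set of those still missing. Then $|Z|<\delta$, the graph $G'=G-Z$ is connected, and $G'-z$ is not.

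At least $n-(\delta-1)-(\Delta+1)\ge n/2$ vertices of $G'$ are distinct from $z$ and not adjacent to it. One of them, say $b$, has degree at most $4m/n$ in $G$. Its neighbourhood $N'$ in $G'$ is nonempty and lies in the same component of $G'-z$ as $b$. Pick a vertex $y$ in another component of $G'-z$. Put $N'\cup\{y\}$ in $A_1$, and put $b$ and $z$ in $A_2$. Place the other vertices of $G'$ one at a time, each on the side that currently contains fewer of its neighbours.

The set $A_1$ avoids $z$ and meets two components of $G'-z$, so $G[A_1]$ is disconnected. The set $A_2$ contains $b$ and $z$ but no neighbour of $b$, so $G[A_2]$ is disconnected too.

Among the vertices placed at the start, the only uncut edges are those inside $N'$. Their number is
\[
m_0\le\tfrac12\deg(b)^2\le\tfrac12\cdot\frac{4m}{n}\cdot\frac n4=\frac m2 .
\]
Each later vertex leaves uncut at most half of its edges to earlier vertices. Hence $e(A_1)+e(A_2)\le m_0+(m-m_0)/2\le3m/4$.
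\end{proof}

\subsection{Removing the vertices of large degree}

Let $G$ have no isolated vertex. In this subsection all degrees are taken in $G$, and $G_\theta$ is the subgraph induced by the vertices of degree at most $\theta$.

We decompose $G$ recursively, starting from its components. Let $C$ be the current set and $\theta$ the largest degree of a vertex of $C$.
\begin{itemize}
\item If $\theta\le|C|/4$, we call $C$ a \emph{core} and stop.
\item Otherwise we \emph{peel} $C$. We remove the set $P_C$ of its vertices of degree $\theta$ and continue with the components of $G[C\setminus P_C]$.
\end{itemize}
By induction, $C$ is always a component of $G_\theta$. A vertex belongs to at most one set $P_C$, and $|C|<4\deg(v)$ for $v\in P_C$. Summing over the peeled sets gives
\begin{equation}\label{eq:peel}
\sum_C|P_C|\,|C|\le 8m .
\end{equation}

\begin{lemma}\label{lem:peel}
This decomposition can be computed in $O(m)$ time.
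\end{lemma}

\begin{proof}
Give each edge $uv$ the weight $\max(\deg u,\deg v)$, and let $F$ be a minimum spanning forest. The edges of weight at most $\theta$ are those of $G_\theta$, so $F[V(G_\theta)]$ and $G_\theta$ have the same components. We can thus run the decomposition on $F$, deleting peeled vertices as we go. Each set $C$ then costs $O(|C|)$. The cores are disjoint, so by~\eqref{eq:peel} the total is $O(m)$.

To find $F$, run Prim's algorithm on each component. Store the candidate vertices in buckets indexed by their keys, and keep the nonempty buckets in a sorted doubly linked list. All queue operations take constant time, except for putting an empty bucket $\theta$ into the list. This takes $O(\theta)$ time by scanning from the front.

When $v$ joins the tree, the key of a neighbour $u$ may drop to $\max(\deg u,\deg v)$. Bucket $\deg v$ is put into the list at most once while the neighbours of $v$ are scanned, since no smaller key is assigned meanwhile. We charge this to $v$. If the new key is $\deg u>\deg v$, we charge $u$. This happens only once for $u$, because its key can never drop below $\deg u$. The total charge is $O(\sum_v\deg v)=O(m)$.
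\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{th:linear}
The cotree of a minimal completion of any graph can be computed in $O(n+m)$ time.
\end{theorem}

\begin{proof}
We compute a minimal completion of each component, which suffices by Lemma~\ref{lem:join}. Isolated vertices are dealt with at once. If some edge remains, we proceed as follows.
\begin{enumerate}
\item Compute the decomposition of Lemma~\ref{lem:peel}.
\item Each core $C$ induces a connected graph with an edge and with maximum degree at most $|C|/4$. Partition it into $Z^C,A_1^C,A_2^C$ by Lemma~\ref{lem:cut}.
\item Make one recursive call, on the disjoint union $G^*$ of all the graphs $G[A_i^C]$.
\item For each core $C$, form the completions of $G[A_1^C]$ and $G[A_2^C]$ from those of their components, and join them. Then insert the vertices of $Z^C$ one by one with Lemma~\ref{lem:dp}.
\item Go through the peeled sets $C$ from the bottom up. Take the disjoint union of the completions of the components of $G[C\setminus P_C]$, and insert the vertices of $P_C$ one by one with Lemma~\ref{lem:dp}.
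\end{enumerate}
By Lemmas~\ref{lem:inc} and~\ref{lem:join}, every graph built in Steps 4 and 5 is a minimal completion of the corresponding induced subgraph of $G$.

Steps 1 and 2 take $O(m)$ time. In Step 4, a core costs $O((1+|Z^C|)\,|C|)=O(e(C))$. Step 5 takes $O(m)$ time by~\eqref{eq:peel}, including the scan of the adjacency lists of the inserted vertices. Finally, $G^*$ has at most $2m$ vertices and at most $3m/4$ edges. The costs of the successive calls are therefore bounded by a geometric series of sum $O(n+m)$.
\end{proof}

\section{An optimal online algorithm with incremental minimum}\label{sec:greedy}

We first show that linear time is out of reach, and then give an algorithm matching the lower bound.

\subsection{A lower bound for very sparse graphs}

In the cell-probe model, memory consists of cells of $O(\log n)$ bits, an address fits in a cell, and only memory accesses are counted. Lower bounds in this model apply to the RAM.

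Let $h$ be a large integer, $\beta=h^4$ and $k=\beta^h$. Consider a complete $\beta$-ary tree of height $h$ with a bit, initially $0$, on each node other than the root. For a leaf $y$, let $\mathrm{sum}(y)$ be the sum of the bits on its branch. An \emph{update} sets one bit, and a \emph{test} $(y,s)$ asks whether $\mathrm{sum}(y)=s$.

The next lemma uses the chronogram method of Fredman and Saks~\cite{FS89}. Bounds of this kind for decision problems are due to~\cite{AHR98,HR03}. We prove the amortised form that we need.

\begin{lemma}\label{lem:probe}
Every deterministic data structure for this problem, with cells of $O(\log k)$ bits, makes at least $h^2k/4$ probes on some sequence of $2hk$ operations.
\end{lemma}

\begin{proof}
We use a random sequence made of rounds $0,\dots,k-1$. In round $i$, for each $j\in\{1,\dots,h\}$ such that $\beta^j$ divides $i$, we \emph{redraw} depth $j$, setting its $\beta^j$ bits independently and uniformly. The round ends with $h$ tests $(y,\mathrm{sum}(y))$ at independent uniform leaves. There are $2hk$ operations. We may assume that the expected number of probes is at most $h^2k$.

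Choose one of the $hk$ tests uniformly. Let $\omega$ consist of its position and of all random choices before it, and let $M$ be the memory just before it. Let $X_j$ be the outcome of the last redraw of depth $j$, and let $Y_j$ be the rest of $\omega$. Then $X_j$ is uniform and independent of $Y_j$. The operations since the start of this redraw lie in one of $k/\beta^j$ disjoint intervals of rounds, chosen uniformly. So they write at most $h^2\beta^j$ cells in expectation.

We define random sets of cells $C_1,\dots,C_h$ in turn. Let $\Phi_j$ list the cells of $C_1\cup\dots\cup C_{j-1}$ with their contents in $M$. Draw $\omega_j$ afresh from the conditional law of $\omega$ given $(Y_j,\Phi_j)$. Then $\omega_j$ has the same law as $\omega$, it differs from $\omega$ only in $X_j$, and its memory $M_j$ agrees with $M$ on the cells listed in $\Phi_j$. Let $C_j$ be the set of cells where $M$ and $M_j$ differ. The sets $C_j$ are disjoint. The two histories coincide until the last redraw of depth $j$, so $\mathbb E|C_j|\le2h^2\beta^j$.

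Since $\log k=4h\log h$, the entropy of $\Phi_j$ is $O(h^3\beta^{j-1}\log h)$, which is at most $\beta^j/4$ for large $h$. Thus the entropy of $X_j$ given $(Y_j,\Phi_j)$ is at least $3\beta^j/4$. A bit with conditional probability $p$ has entropy at most $\frac12+2p(1-p)$, and it differs in $\omega$ and $\omega_j$ with probability $2p(1-p)$. By subadditivity of entropy, a uniform node of depth $j$ has different bits in $\omega$ and $\omega_j$ with probability at least $1/4$.

The leaf $y$ of the chosen test is uniform and independent of all these variables. If its ancestor of depth $j$ has different bits in the two histories, the test answers yes from $M$ and no from $M_j$. It must then probe a cell of $C_j$. Hence the chosen test makes at least $h/4$ probes in expectation, and the lemma follows.
\end{proof}

We encode sums in cographs of the following form. Let $W_{r+1}$ consist of two non-adjacent vertices $c_{r+1}$ and $a$. For $j=r,\dots,1$, let $J_j$ be the join of $W_{j+1}$ with an independent set $S_j$ of size $\sigma_j\ge1$. Let $W_j$ be the disjoint union of $J_j$ and a star $K_j$ with centre $c_j$ and $\pi_j\ge1$ vertices. We call $W_1$ a \emph{ladder} if $\sigma_j\le\pi_{j+1}$ for all $j<r$. Put $\Pi_j=\pi_1+\dots+\pi_j$.

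\begin{lemma}\label{lem:ladder}
Let $x$ be inserted in a ladder and let $1\le i\le r$. In each case below, the optimal completion is unique.
\begin{enumerate}
\item If $N(x)=\{c_1,a\}$, then $x$ becomes universal.
\item If $N(x)=\{c_i\}$, then $x$ becomes a new leaf of $K_i$.
\item If $N(x)=\{c_{i+1},a\}$, then $x$ joins $S_i$ and has $\Pi_i+\sigma_i$ non-neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:anchor}, we need only compare the eligible anchors having a hollow and a non-hollow child. In case 1 there are none.

In case 3 they are the nodes $W_j$ and $J_j$ with $j\le i$, which leave $\Pi_j$ and $\Pi_j+\sigma_j$ non-neighbours respectively. For $j<i$ we have $\Pi_j+\sigma_j\le\Pi_{j+1}\le\Pi_i$, so $J_i$ is the unique best anchor.

In case 2, the anchors $W_j$ and $J_j$ with $j<i$ leave at most $\Pi_i$ non-neighbours, for the same reason. The stated completion leaves $\Pi_i-1+|J_i|>\Pi_i$. The other anchors are $W_i$ and, if $\pi_i>1$, the node $K_i$. Each gives the stated completion or a supergraph of it.
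\end{proof}

\begin{theorem}\label{th:lower}
No deterministic online algorithm achieves the incremental minimum with $o(n\log n/\log\log n)$ probes. This holds even if every vertex has at most four earlier neighbours.
\end{theorem}

\begin{proof}
We use such an algorithm to solve the problem of Lemma~\ref{lem:probe}. The current cograph will be the join of two ladders $W$ and $W'$ with $r=k(h+2)+1$. Primes refer to $W'$.

To build $W$ with all $\pi_j=\sigma_j=1$, first insert $a$ and $c_{r+1}$ without neighbours. Then, for $j=r,\dots,1$, insert a vertex $z_j$ adjacent to $c_{j+1}$ and $a$, and insert $c_j$ without neighbours. By case 1 of Lemma~\ref{lem:ladder}, $z_j$ becomes universal when inserted, and so forms $S_j$. Build $W'$ in the same way, giving each of its vertices the extra neighbours $c_1$ and $a$. This forces it to be adjacent to all of $W$, and leaves the choice inside $W'$ unaffected.

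From now on, every new vertex has neighbours in both ladders. By~\eqref{eq:dp}, it becomes adjacent to all of one ladder and is placed optimally in the other, namely the one where it keeps more non-neighbours. Using case 1 in one ladder and case 2 or 3 in the other, we can add a vertex to any chosen $K_i$, $K'_i$, $S_i$ or $S'_i$.

Identify the indices $1,\dots,r-1$ with the pairs $(y,s)$, where $y$ is a leaf and $0\le s\le h+1$, in lexicographic order with the leaves taken from left to right. We maintain $\sigma_j=\sigma'_j$ for all $j$, and
\[
\Pi_i-\Pi'_i=2(\mathrm{sum}(y)-s)+1\qquad\text{for } i=(y,s).
\]
Initially this is arranged by $O(hk)$ insertions into stars. The leaves below a node of the $\beta$-ary tree correspond to an interval $[i,j]$ of indices. When the bit of this node goes from $0$ to $1$, we add two vertices to $K_i$ and two to $K'_{j+1}$. For the reverse change we exchange the roles of the ladders.

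To decide whether $\mathrm{sum}(y)\ge s$, let $i=(y,s)$. Add one vertex to each of $K_{i+1}$ and $K'_{i+1}$, so that there is room to increase $\sigma_i$ and $\sigma'_i$. Then insert a vertex $x$ adjacent to $c_{i+1},a,c'_{i+1},a'$. By case 3, $x$ joins $S_i$ if $\mathrm{sum}(y)\ge s$, and joins $S'_i$ otherwise. We learn which by comparing the parents of $x$ and $z_i$. We then add a vertex to the other of the two sets. Two such comparisons answer a test.

Any $2hk$ operations are thus simulated by at most $n=\Theta(hk)$ insertions and $O(hk)$ further probes. We can reach exactly $n$ by appending isolated vertices. By Lemma~\ref{lem:probe}, the algorithm makes $\Omega(nh)$ probes on some input, and $h=\Theta(\log n/\log\log n)$.
\end{proof}

\subsection{Data structure}\label{sec:ds}

Let $L=\log_2n$ and $t=L/\log L$. Our aim is to evaluate~\eqref{eq:dp} in $O(t)$ time per neighbour of $x$. We combine Frederickson's topology trees~\cite{Fre97} with three known ideas: cutting a tree into small pieces~\cite{GT85}, tabulating a cluster hierarchy of large arity (used for tree automata on a fixed tree in~\cite{ABJP25}), and buffering small numerical changes in a word~\cite{Die89,PD06}. The difficulty here is that the shape of the tree changes and the values are large.

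\subsubsection{A binary encoding.}
We encode $T$ by a binary tree $R$ with the same leaves, plus some extra nodes. Each internal node $u$ of $T$ is a \emph{head} in $R$. Below it hangs its \emph{list}, a path with one \emph{link node} for each child of $u$, closed by an \emph{end node}. The link node of a child $v$ has two children in $R$, namely $v$ and the next node of the list. It also carries the label of $u$. A dummy node lies above the root of $T$. An edge of $R$ is an \emph{item edge} if its lower end is a node of $T$, and a \emph{list edge} otherwise.

A \emph{segment} consists of consecutive link nodes of a list together with the subtrees of the corresponding children. Its \emph{weight} is its number of vertices. We support three updates:
\begin{description}
\item[(U1)] insert into a list a new link node with a new leaf;
\item[(U2)] insert above a node $v$ of $T$ a new head, with its link node and end node, having $v$ as its only child;
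\item[(U3)] move a segment to the front of another list with the same label.
\end{description}
Heads with one child are temporary and are never inside a moved segment. So a moved segment has a number of nodes linear in its weight.

\subsubsection{Tables.}
We use five \emph{states}: $\full$, $\hol$ and $\opt$ on all edges, and also $\anc$ and $\lar$ on list edges. Each node has a value for each state of the edge above it.
\begin{itemize}
\item A leaf has $\full=0$ and $\hol=\opt=1$. If it is \emph{marked} as a neighbour of $x$, it has $\full=\opt=0$ and $\hol=-\infty$ instead.
\item An end node has $\full=\hol=\anc=0$ and $\opt=\lar=-\infty$.
\item A head with child $r$ copies $\full$ and $\hol$ from $r$, and has $\opt=\max(\anc(r),\opt(r))$. The dummy node copies the values of its child.
\item Consider the link node of $v$, followed by $r$ in its list. Let $\side$ mean $\full$ if its label is series and $\hol$ otherwise. Its values are
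\begin{align*}
\full&=\full(v)+\full(r), \qquad \hol=\hol(v)+\hol(r),\\
\anc&=\max(\full(v),\hol(v))+\anc(r),\\
\opt&=\max(\opt(v)+\side(r),\ \side(v)+\opt(r)),\\
\lar&=\max(\hol(v)+\full(r),\ \full(v)+\lar(r)).
\end{align*}
\end{itemize}
At the nodes of $T$, these rules compute~\eqref{eq:dp}. At the first node of a list, $\lar$ is the size of a largest hollow child.

Every value is a maximum of sums that contain one value from each child. A node is therefore described by a \emph{table}, which gives a score in $\mathbb Z\cup\{-\infty\}$ to each assignment of states to its edges. The \emph{holes} of a connected set $Q$ of nodes are the edges leaving it downwards. The table of $Q$ gives, for each assignment to its top edge and holes, the maximum total score over the assignments to its inner edges. Its \emph{support} is the set of its finite entries. In the tables that we store, no leaf is marked.

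To keep supports stable, we compose the table of each node, on each of its edges, with a matrix $E$. Going upwards, $E$ keeps a state with score $0$, or makes one of the following \emph{conversions} with score $-1$:
\[
\full\to\opt,\qquad \hol\to\opt,\qquad \full\to\lar\ \text{(on list edges only)}.
\]
Conversions never occur in the optimal assignments that we use. Indeed, a conversion to $\opt$ on an item edge is beaten because $\opt(v)\ge\max(0,\hol(v))$. On a list edge it is beaten by using $\anc$ in that list. A conversion to $\lar$ gives a negative value, which we read as the absence of a hollow child.

In an assignment of finite score with $\opt$ or $\lar$ on the top edge, the edges in that state form a downward path. We call the lowest node of this path the \emph{source}. An optimal assignment for $\opt$ at the root has an optimal anchor as its source. An optimal assignment for $\lar$ has as its source the link node of a largest hollow child.

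\begin{lemma}\label{lem:support}
Let $Q$ be a nonempty connected set of nodes. Insert a segment, or the three nodes of \textup{(U2)}, into an edge incident to a node of $Q$, and add the inserted nodes to $Q$. Then the support of $Q$ is unchanged.
\end{lemma}

\begin{proof}
The inserted set has one hole, so its table is a matrix. Without marks, $\full$, $\hol$ and $\opt$ are finite at all nodes of $T$. By inspection of the rules, the diagonal of this matrix is finite, and its other finite entries correspond to conversions. Supports compose as relations, and the support of $E$ is reflexive and transitive. The matrix is therefore absorbed by the copy of $E$ that the adjacent node of $Q$ applies on this edge.
\end{proof}

\subsubsection{Pieces and blocks.}

\begin{proposition}[Topology trees \cite{Fre97}]\label{prop:top}
A forest of rooted binary trees can be maintained under linking and cutting edges, with the following properties. Each tree of size $N$ has a sequence of $O(\log N)$ partitions into connected \emph{clusters} with at most two holes, going from the singletons to the whole tree. Each cluster is the union of one or two clusters of the previous partition. A link or a cut takes $O(\log N)$ time and changes $O(\log N)$ clusters.
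\end{proposition}

We partition $R$ into connected \emph{pieces}, each with at most two holes and at most $\rho=L^6$ nodes. We apply Proposition~\ref{prop:top} inside each piece, and also to the binary tree formed by the pieces. Together these give a hierarchy of connected subsets of $R$, each with at most four holes. Each cluster stores its size and its holes.

Let $B=L^\varepsilon$ for a small constant $\varepsilon>0$. In each topology tree, keep every $\lfloor\log_2B\rfloor$-th partition, as well as the first and the last. Call the clusters kept \emph{blocks}. They form a hierarchy of height $O(t)$, in which a block other than a single node consists of at most $B$ \emph{sub-blocks}. A \emph{part} of a block is a connected union of its sub-blocks with at most five holes. A block has $B^{O(1)}$ parts, one of which is the block itself. A \emph{perturbation} replaces the table of a sub-block by a table with the same support, changing each entry by $O(\rho)$.

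\begin{lemma}\label{lem:block}
For $\varepsilon$ small enough, and after a global preprocessing in $o(n)$ time, a block can be built from the tables of its sub-blocks in $O(\sqrt L)$ time. It then supports perturbations in $O(1)$ amortised time, and returns the table of any part in $O(1)$ time. For an entry whose source lies in the part, it also returns the sub-block containing the source of an optimal assignment, with the states on the edges of this sub-block.
\end{lemma}

\begin{proof}
We rebuild the block after every $\sqrt L$ perturbations. In between, each finite entry of a sub-block is its \emph{old} score, taken at the last rebuilding, plus a change of absolute value at most $\Gamma=O(\rho\sqrt L)$. All these changes fit in $O(B\log L)$ bits.

Fix a part and a finite entry of its table, with old value $I_0$. For an edge $e$ of the part and a state $q$, let $I(e,q)$ be the best old score of the portion of the part below $e$, with state $q$ on $e$ and the prescribed states on the holes. At a hole, $I$ is $0$ for the prescribed state and $-\infty$ for the others. Consider an entry of a sub-block with old score $p$, state $q$ on its top edge $e$, and states $q_i$ on its holes $e_i$. Its \emph{slack} is
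\[
I(e,q)-p-\sum_iI(e_i,q_i)\ \ge 0,
\]
and is infinite if a subtracted term is $-\infty$. By telescoping, the current score of an assignment is $I_0$ plus the sum, over the sub-blocks, of the change minus the slack of the entry used.

The old optimal assignment has current score at least $I_0-B\Gamma$. An assignment using a slack larger than $2B\Gamma$ has a smaller score, so we may replace such slacks by $\infty$. The slacks then fit in $O(B\log L)$ bits. The shape of the part, the slacks and the changes determine both the difference between the current value and $I_0$, and an optimal assignment. We read these from a global array with $2^{O(B\log L)}$ entries, computed in $o(n)$ time. Finding $I_0$ and the slacks for all parts takes $B^{O(1)}$ time, which is $O(\sqrt L)$ for small $\varepsilon$.
\end{proof}

\begin{lemma}[Queries]\label{lem:query}
Let $X$ be a nonempty set of nodes of $R$. Suppose that the tables of some leaves in $X$ are temporarily replaced. In $O(|X|\,t)$ time we can find the ancestor relation on $X$, given as a forest, and all values at the nodes of $X$. Within the same time we can find the source of an optimal assignment for one of these values.
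\end{lemma}

\begin{proof}
Select the $O(|X|\,t)$ blocks that meet $X$. In a selected block with $j$ selected sub-blocks, remove these sub-blocks and their lowest common ancestors in the tree of sub-blocks. What remains has $O(j)$ components. Each has at most one hole besides those of the block, so it is a part. A global array, indexed by the shape of the block and the bit vector of selected sub-blocks, lists these parts in $O(j)$ time.

Keep these parts and the removed sub-blocks that are not selected, and recurse into the selected ones. We obtain a contraction of $R$ of size $O(|X|\,t)$ and bounded degree, in which the nodes of $X$ are not contracted. Its tables are given by Lemma~\ref{lem:block}. A traversal yields the ancestor relation and the values. Tracing back gives the part containing the source. We then descend to the source through $O(t)$ blocks, by Lemma~\ref{lem:block}.
\end{proof}

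\begin{lemma}[Updates]\label{lem:update}
Starting from a single vertex, a sequence of $p$ updates in which the moved segments have total weight $\Omega_0$ takes $O(n+pt+\Omega_0/L^2)$ time.
\end{lemma}

\begin{proof}
After a link or a cut, we rebuild from the bottom up the blocks affected by the changed clusters. Inside a piece this takes $O(\sqrt L\log\rho)=O(t)$ time. A link or a cut in the tree of pieces, or the rebuilding of all blocks above a piece, takes $O(L^{3/2})$ time. We call these operations \emph{slow}.

We may \emph{shatter} a piece of size $O(\rho)$ at $O(1)$ chosen nodes, as follows. Go down its topology tree, and open every non-singleton cluster that has more than $\rho/2$ nodes, or contains a chosen node, or contains the upper end of a hole of the piece. We open $O(1)$ clusters per level. The $O(\log\rho)$ clusters at which we stop become new pieces. They have at most two holes and at most $\rho/2$ nodes, and the chosen nodes are now singletons. This takes $O(\log\rho)$ slow operations. We also prepay $O(1)$ slow operations for each new piece. The total cost of a shattering is $O(L^2)$.

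\emph{Heavy moves.} To move a segment of weight more than $L^4$, shatter at the ends of its two boundary edges and of the destination edge. The move then consists of $O(1)$ links and cuts in the tree of pieces. There are at most $\Omega_0/L^4$ such moves, so they cost $O(\Omega_0/L^2)$ in total.

\emph{Light removals.} Let $S$ be a segment of weight at most $L^4$ that is to be moved. Let $Q$ and $Q'$ be the pieces containing the nodes just above and just below $S$ in $R$. Any other piece meeting $S$ is contained in $S$, since pieces are connected. Let $j$ be the number of these other pieces. With $O(j+1)$ links and cuts inside pieces, we detach $S$, assemble its fragments into one topology tree, and close the gap. The fragments are found by following the holes. No piece gains a hole.

If $j\ge1$, then $j$ pieces disappear. We update the tree of pieces and the blocks above $Q$ and $Q'$ with $O(j)$ slow operations, which were prepaid.

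If $j=0$, the tree of pieces is unchanged, and each of $Q$ and $Q'$ loses a segment or nothing. By Lemma~\ref{lem:support}, their supports are unchanged. The finite entries of a piece are $O(\rho)$ in absolute value, so this is a perturbation. A perturbation of a sub-block preserves the support of the enclosing block, and changes its entries by no more than those of the sub-block. We can therefore pass it up to the root in $O(t)$ amortised time.

\emph{Insertions.} We paste the detached segment, or the nodes created by (U1) or (U2), into the piece containing the upper end of the destination edge. By Lemma~\ref{lem:support} this is again a perturbation, and it costs $O(t)$. If the piece now exceeds $\rho$ nodes, we shatter it. A piece starts with at most $\rho/2$ nodes and gains $O(L^4)$ nodes per update. So this happens $O(p/L^2)$ times, at a total cost of $O(p)$.
\end{proof}

\subsection{Algorithm}

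It remains to perform the splits of Lemma~\ref{lem:dp} while moving little weight. For a set $\mathcal S$ of siblings, let $\|\mathcal S\|=\sum_{v\in\mathcal S}|v|$. Consider a split of $u$, and let $v_1$ be a largest member of $\Low$. We can perform it in two ways:
\begin{itemize}
\item insert a head labelled as $u$ above $v_1$, and move $\Low\setminus\{v_1\}$ to it; or
\item insert a head labelled as $u$ above $u$, and move $\High$ to it, so that the old head becomes the lower node.
\end{itemize}
We choose the lighter way. It moves the weight $\mu=\min(\|\Low\|-|v_1|,\|\High\|)$. The next lemma is a weighted form of the smaller-half argument; see~\cite{HR18} for another analysis of node splitting in dynamic trees.

\begin{lemma}\label{lem:mu}
The sum of $\mu$ over all splits is $O(nL^2)$.
\end{lemma}

\begin{proof}
For an internal node $u$, let $\lambda(u)$ be $|u|$ minus the size of a largest child. A leaf contributes to $\lambda(u)$ only when the subtree size at least doubles on entering $u$ from below. Hence $\sum_u\lambda(u)\le nL$ at all times. Attaching a vertex decreases no $\lambda(u)$.

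A split replaces $u$ by two nodes, with values
\[
\lambda_1=\|\Low\|-|v_1|\qquad\text{and}\qquad\lambda_2=|u|-\max(\|\Low\|,g),
\]
where $g$ is the size of a largest member of $\High$. If $\|\Low\|\ge g$, then $\lambda_2=\|\High\|$ and $\lambda_1+\lambda_2=|u|-|v_1|\ge\lambda(u)$. Otherwise $\lambda_2=\lambda(u)\ge\|\Low\|$. In both cases $\lambda_1+\lambda_2\ge\lambda(u)$ and $\lambda_1,\lambda_2\ge\mu$.

Fix an integer $\theta\ge1$. It follows that $\sum_u\min(\lambda(u),\theta)$ never decreases, and grows by at least $\theta$ at each split with $\mu\ge\theta$. So there are at most $nL/\theta$ such splits. Summing over $\theta=1,\dots,n$ proves the lemma.
\end{proof}

\begin{theorem}\label{th:greedy}
There is an online algorithm that achieves the incremental minimum, for any order of the vertices, in $O((n+m)\log n/\log\log n)$ time.
\end{theorem}

\begin{proof}
Let $x$ arrive with $d$ earlier neighbours. We use Lemma~\ref{lem:query} as follows. Steps 2 to 4 are skipped if the anchor is a leaf.
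\begin{enumerate}
\item Mark $N(x)$ and find the source of $\opt$ at the root. It is an optimal anchor $u$. Find also the neighbours of $x$ that lie below $u$.
\item For each such neighbour $y$, make a separate query in which $y$ has $\hol=1$ and all other scores $-\infty$. Ask for the source of $\lar$ at the first node of the list of $u$. In an assignment of finite score, all children but the one at the source are in state $\full$, and so are their leaves. The source is therefore the link node of the child containing $y$. This gives all non-hollow children of $u$.
\item With $N(x)$ marked, find a largest hollow child of $u$, if there is one, as the source of $\lar$.
\item Without marks, query the link nodes found, their children and the first node of the list. This gives their order. It also gives the weights of the children found and of the segments between them, since $\hol$ now counts the vertices below a node.
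\end{enumerate}
These queries take $O((d+1)t)$ time. If a split is needed, we now know $v_1$ and $\mu$, and each of $\Low\setminus\{v_1\}$ and $\High$ is a union of $O(d+1)$ known segments. The split is thus one update (U2) and $O(d+1)$ updates (U3), of total weight $\mu$. Attaching $x$ takes one update (U1), possibly after one update (U2).

We also keep an ordinary copy of the cotree with parent pointers. There, as in~\cite{CLPT}, a split is done in $O(d+1)$ time by moving the non-hollow children to a new node, placed below $u$ if $u$ is parallel and above $u$ if it is series.

Altogether there are $O(n+m)$ updates. By Lemma~\ref{lem:mu}, the moved segments have total weight $O(nL^2)$. By Lemma~\ref{lem:update}, the total time is $O((n+m)t)$.
\end{proof}

When the whole graph is available, its isolated vertices can be set aside, since they affect no choice. The bound then becomes $O(n+m\log n/\log\log n)$.

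\section{Conclusion and perspectives}

A minimal cograph completion can be found in linear time. Requiring the incremental minimum online costs a factor $\Theta(\log n/\log\log n)$ on sparse graphs. These results settle the two questions on completion raised in~\cite{CLPT}.

The algorithm of Theorem~\ref{th:linear} does not achieve the incremental minimum, and gives no guarantee on the number of added edges beyond minimality. The lower bound of Theorem~\ref{th:lower} concerns deterministic online algorithms and graphs with $O(n)$ edges. We do not know whether the incremental minimum can be achieved in linear time when the whole graph is given in advance, even if the algorithm may choose the order of the vertices. It would also be interesting to determine the best online bound as a function of the density $m/n$.

\begin{thebibliography}{99}

\bibitem{AHR98} S.~Alstrup, T.~Husfeldt, T.~Rauhe. Marked ancestor problems. FOCS 1998.

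\bibitem{ABJP25} A.~Amarilli, C.~Barloy, L.~Jachiet, C.~Paperman. Dynamic membership for regular tree languages. arXiv:2504.17536, 2025.

\bibitem{CLS81} D.~G.~Corneil, H.~Lerchs, L.~Stewart Burlingham. Complement reducible graphs. Discrete Appl. Math. 3, 1981.

\bibitem{CPS85} D.~G.~Corneil, Y.~Perl, L.~K.~Stewart. A linear recognition algorithm for cographs. SIAM J. Comput. 14, 1985.

\bibitem{Cre21} C.~Crespelle. Linear-time minimal cograph editing. FCT 2021.

\bibitem{CLPT} C.~Crespelle, D.~Lokshtanov, T.~H.~D.~Phan, E.~Thierry. Faster and enhanced inclusion-minimal cograph completion. arXiv:2001.07765, 2020.

\bibitem{Die89} P.~F.~Dietz. Optimal algorithms for list indexing and subset rank. WADS 1989.

\bibitem{EC88} E.~S.~El-Mallah, C.~J.~Colbourn. The complexity of some edge deletion problems. IEEE Trans. Circuits Syst. 35, 1988.

\bibitem{Fre97} G.~N.~Frederickson. A data structure for dynamically maintaining rooted trees. J. Algorithms 24, 1997.

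\bibitem{FS89} M.~L.~Fredman, M.~E.~Saks. The cell probe complexity of dynamic data structures. STOC 1989.

\bibitem{GT85} H.~N.~Gabow, R.~E.~Tarjan. A linear-time algorithm for a special case of disjoint set union. J. Comput. Syst. Sci. 30, 1985.

\bibitem{HR18} J.~Holm, E.~Rotenberg. Good $r$-divisions imply optimal amortised decremental biconnectivity. arXiv:1808.02568, 2018.

\bibitem{HR03} T.~Husfeldt, T.~Rauhe. New lower bound techniques for dynamic partial sums and related problems. SIAM J. Comput. 32, 2003.

\bibitem{LMP10} D.~Lokshtanov, F.~Mancini, C.~Papadopoulos. Characterizing and computing minimal cograph completions. Discrete Appl. Math. 158, 2010.

\bibitem{OMKF81} T.~Ohtsuki, H.~Mori, T.~Kashiwabara, T.~Fujisawa. On minimal augmentation of a graph to obtain an interval graph. J. Comput. Syst. Sci. 22, 1981.

\bibitem{PD06} M.~P\u{a}tra\c{s}cu, E.~D.~Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput. 35, 2006.

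\end{thebibliography}

\end{document}
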